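\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the $\Lambda$-coalescent speed of\\ coming down from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_t$ count the blocks at time $t$ of a $\Lambda$-coalescent that comes
down from infinity. Berestycki, Berestycki and Limic found a deterministic
function $v$ for which $N_t/v(t)\to1$ as $t\to0$, almost surely and in every
$L^p$. We derive both statements from one supermartingale for a finite Markov
chain, checked by a second-order Taylor expansion. The same estimate gives
explicit error bounds, the criterion for coming down from infinity, and a
strong law for the length of the coalescent tree.
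\end{abstract}

\section{Introduction}

In Kingman's model \cite{king} for the genealogy of a sample, ancestral lines
merge two at a time. When one individual can be the parent of a sizeable part
of the population, many lines may merge at once, and the natural models are the
$\Lambda$-coalescents of Pitman \cite{pit} and Sagitov \cite{sag}. Some of
these come down from infinity: they start with infinitely many lines, of which
only a finite number $N_t$ remain at each time $t>0$. The growth of $N_t$ as
$t\to0$ then governs the size of the genealogical tree of a large sample.

This growth was first determined under regularity assumptions on $\Lambda$
\cite{bbs,blg}. Berestycki, Berestycki and Limic \cite{bbl} removed all such
assumptions. They showed that
\[
\lim_{t\to0}\frac{N_t}{v(t)}=1\qquad\text{almost surely and in $L^p$, }p\ge1,
\]
where $v$ solves $v'=-\psi(v)$, $v(0+)=\infty$, for the function $\psi$ in
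\eqref{psi} below. The purpose of this note is to give a short and elementary
proof of their theorem.

The argument of \cite{bbl} studies $\log N_t$. Since the logarithm is singular
at $0$, large mergers need special care: $\Lambda$ is restricted to $[0,1/4]$,
the process is stopped when few blocks remain, and binomial large deviations
are used to estimate the drift and variance. A pathwise comparison lemma then
gives the almost sure limit, and exponential martingale inequalities give the
moments. Limic \cite{lim} extended the method to $\Xi$-coalescents. Bansaye
\cite{ban} developed a general theory of processes near a non-expansive flow,
in which the comparison lemma is replaced by It\^o's formula for a squared
distance, together with the Gronwall and Burkholder--Davis--Gundy inequalities.
He recovers the speed $v$, again in the logarithmic coordinate. Limic and
Talarczyk \cite{lt}, building on the theorem and the comparison lemma of
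\cite{bbl}, study the ratio $N_t/v(t)$ through a Poisson integral equation and
obtain moment bounds and second-order asymptotics.

We start from $n$ blocks, and let $X^n_t$ be the number of blocks divided by
the solution of $v'=-\psi(v)$ started at $n$. The whole proof rests on the
observation that, for each $p\ge2$,
\begin{equation}\label{super}
e^{-2p^2t}\bigl(1+|X^n_t-1|^p\bigr),\quad t\ge0,\qquad
\text{is a supermartingale.}
\end{equation}
The function $|x-1|^p$ has a bounded second derivative near $0$, so mergers of
all sizes are covered by one application of Taylor's formula. Only two moments
of the jump size enter, and both come from the binomial theorem. No truncation
of $\Lambda$, large deviation bound, comparison lemma or stochastic integral is
needed, and atoms of $\Lambda$ require no separate treatment.

Several ingredients are borrowed. That the monotonicity of $\psi(q)/q$ pulls
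the process towards $v$ is the central idea of \cite{bbl}. Exploiting such
monotonicity through a squared distance, uniformly in the initial state, is the
idea of \cite{ban}, the work closest to ours. Stopping a Lyapunov function to
bound an exit probability is classical \cite{kus}. Our contribution is the
choice \eqref{super} and the resulting shortcut. Apart from the existence of
the coalescent, we use no result from the papers above.

Section \ref{S:def} fixes the notation, Section \ref{S:res} states the results,
and Section \ref{S:proofs} proves them. The proof of the main theorem ends with
Section \ref{S:mom}; Section \ref{S:length} is an application.

\section{Definitions and preliminaries}\label{S:def}

\subsection{$\Lambda$-coalescents}

Let $\Lambda$ be a nonzero finite measure on $[0,1]$. The $\Lambda$-coalescent
\cite{pit,sag} is a process $(\Pi_t,t\ge0)$ of partitions of $\{1,2,\ldots\}$,
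started from the partition into singletons. Its restriction to $\{1,\ldots,n\}$
is a Markov chain in which, when $b$ blocks are present, each set of $k\ge2$ of
them merges at rate $\int_{[0,1]}x^{k-2}(1-x)^{b-k}\Lambda(dx)$, with $0^0=1$.
Write $N_t$ for the number of blocks of $\Pi_t$, and $N^n_t$ for the number of
those that meet $\{1,\ldots,n\}$. Then
\begin{equation}\label{Nlim}
N^n_t\uparrow N_t\quad\text{as }n\to\infty,\text{ for every }t\ge0,
\end{equation}
and $N^n$ is a right-continuous Markov chain on $\{1,\ldots,n\}$, started at
$n$, which jumps from $b$ to $b-(k-1)$ at rate
\[
r_{b,k}=\binom bk\int_{[0,1]}x^{k-2}(1-x)^{b-k}\Lambda(dx),\qquad 2\le k\le b.
\]
The coalescent \emph{comes down from infinity} if, almost surely, $N_t<\infty$
for all $t>0$. Multiplying $\Lambda$ by a constant changes time linearly, both
for $N$ and for the function $v$ below, so we take $\Lambda([0,1])=1$
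throughout.

\subsection{The speed}

For $q\ge0$ put
\begin{equation}\label{psi}
\psi(q)=\int_{[0,1]}\frac{e^{-qx}-1+qx}{x^2}\,\Lambda(dx),
\end{equation}
the integrand being $q^2/2$ at $x=0$. The integrand is convex in $q$, vanishes
at $q=0$, and lies in $(0,q^2/2]$ for $q>0$. Hence $\psi$ is continuous, and on
$(0,\infty)$
\begin{equation}\label{mono}
0<\psi(q)\le q^2/2,\qquad q\mapsto\psi(q)/q\ \text{ is nondecreasing}.
\end{equation}
In particular $\int_0^1dq/\psi(q)=\infty$, so for each $n\ge1$ we may define
$v_n:[0,\infty)\to(0,n]$ by
\begin{equation}\label{vn}
\int_{v_n(t)}^n\frac{dq}{\psi(q)}=t,\qquad\text{so that}\qquad
v_n(0)=n,\quad v_n'=-\psi(v_n).
\end{equation}
Consider Grey's condition
\begin{equation}\label{grey}
\int_1^\infty\frac{dq}{\psi(q)}<\infty.
\end{equation}
If it holds, $u(y)=\int_y^\infty dq/\psi(q)$ is a continuous decreasing
bijection of $(0,\infty)$, and the speed $v$ is its inverse. In that case
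$v_n(t)=v(u(n)+t)$. If it fails, we set $v\equiv\infty$. In both cases
\eqref{vn} gives
\begin{equation}\label{vlim}
v_n(t)\uparrow v(t)\quad\text{as }n\to\infty,\text{ for every }t>0.
\end{equation}

\section{Main results}\label{S:res}

The first statement is Theorem 1 of \cite{bbl}, together with the criterion of
Schweinsberg \cite{sch} in the form given by Bertoin and Le Gall \cite{blg}.

\begin{theorem}\label{T:as}
The $\Lambda$-coalescent comes down from infinity if and only if \eqref{grey}
holds, and then
\[
\lim_{t\to0}\frac{N_t}{v(t)}=1\qquad\text{almost surely}.
\]
If \eqref{grey} fails, then almost surely $N_t=v(t)=\infty$ for all
sufficiently small $t$.
\end{theorem}

The second is Theorem 2 of \cite{bbl}, with a rate that is the same for all
$\Lambda$.

\begin{theorem}\label{T:mom}
Assume \eqref{grey}. For all $d\in[1,\infty)$ and $s>0$,
\[
E\biggl(\sup_{0<t\le s}\Bigl|\frac{N_t}{v(t)}-1\Bigr|^d\biggr)
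\le2\bigl(e^{8d^2s}-1\bigr)^{1/2}.
\]
In particular, the left-hand side tends to $0$ as $s\to0$.
\end{theorem}

Our estimate is uniform in $n$, so it also applies to $\int_0^sN^n_t\,dt$, the
length up to time $s$ of the tree of a sample of size $n$.

\begin{theorem}\label{T:length}
Assume \eqref{grey}. For every $s>0$, almost surely and in $L^2$,
\[
\lim_{n\to\infty}\frac{\int_0^sN^n_t\,dt}{\int_0^sv(u(n)+t)\,dt}
=\lim_{n\to\infty}\frac{\int_0^sN^n_t\,dt}{\int_0^sE(N^n_t)\,dt}=1.
\]
\end{theorem}

Theorem 5 of \cite{bbl} gives these limits in probability, and almost surely
for Kingman's coalescent and the Beta-coalescents. Almost sure convergence for
general $\Lambda$ is left open in Section 4.4.1 there, and we have not found it
settled elsewhere. See \cite{bbl2} for almost sure results under regular
variation, and \cite{dk} for a weak law covering all coalescents without dust.

\section{A supermartingale argument}\label{S:proofs}

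Let $\gamma_b=\sum_{k=2}^b(k-1)r_{b,k}$ be the mean rate at which blocks are
lost from state $b$, with $\gamma_1=0$. The following known bounds (compare
\cite[Lemma 2.1]{lt}) are all we need about the jump rates.

\begin{lemma}\label{L:rates}
For every $b\ge1$,
\[
\sum_{k=2}^b(k-1)^2r_{b,k}\le b^2\qquad\text{and}\qquad
0\le\psi(b)-\gamma_b\le\frac b2.
\]
\end{lemma}

\begin{proof}
Since $k(k-1)\binom bk=b(b-1)\binom{b-2}{k-2}$, the binomial theorem gives
$\sum_kk(k-1)r_{b,k}=b(b-1)$, which implies the first bound. Next,
$\sum_{k=2}^b(k-1)\binom bkx^k(1-x)^{b-k}=bx-1+(1-x)^b$, and so
\[
\psi(b)-\gamma_b=\int_{[0,1]}\frac{e^{-bx}-(1-x)^b}{x^2}\,\Lambda(dx),
\]
the integrand being $b^2/2-\binom b2=b/2$ at $x=0$. Finally,
$0\le1-x\le e^{-x}\le1$ gives
\[
0\le e^{-bx}-(1-x)^b\le b\,(e^{-x}-1+x)\le bx^2/2.\qedhere
\]
\end{proof}

Set $X^n_t=N^n_t/v_n(t)$, so that $X^n_0=1$. The next proposition does not
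assume \eqref{grey}.

\begin{proposition}\label{P:key}
Let $n\ge1$, $p\ge2$ and $s>0$. For every stopping time $T\le s$ of $N^n$,
\begin{equation}\label{stop}
E|X^n_T-1|^p\le e^{2p^2s}-1.
\end{equation}
Consequently, for every $\eps>0$,
\begin{equation}\label{max}
P\Bigl(\sup_{0\le t\le s}|X^n_t-1|>\eps\Bigr)\le\frac{e^{2p^2s}-1}{\eps^p}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f(x)=1+|x-1|^p$, a $C^2$ function. Fix a time $t$ and a state $b$, and
write $w=v_n(t)$ and $x=b/w$. By \eqref{vn}, the space-time generator of $N^n$
applied to $(t,b)\mapsto f(b/v_n(t))$ equals
\[
A(t,b)=xf'(x)\frac{\psi(w)}w
+\sum_{k=2}^br_{b,k}\Bigl[f\Bigl(x-\frac{k-1}w\Bigr)-f(x)\Bigr].
\]
Put $m=\max(1,|x-1|)$. Then
\[
x\le2m,\qquad|f'(x)|\le pm^{p-1},\qquad
f''\le p(p-1)m^{p-2}\ \text{ on }[0,x],\qquad m^p\le f(x).
\]
All the points $x-(k-1)/w$ lie in $[0,x]$. Taylor's formula and the first bound
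of Lemma \ref{L:rates} therefore show that the sum in $A(t,b)$ is at most
$-f'(x)\gamma_b/w+\binom p2m^{p-2}x^2$, where $\binom p2=p(p-1)/2$. As
$1/w=x/b$, we obtain
\[
A(t,b)\le xf'(x)\Bigl[\frac{\psi(w)}w-\frac{\psi(b)}b\Bigr]
+xf'(x)\,\frac{\psi(b)-\gamma_b}b+\binom p2m^{p-2}x^2.
\]
The first term is nonpositive, because $f'(x)$ has the sign of $b-w$ and
$\psi(q)/q$ is nondecreasing. The second is at most $pm^p$ by Lemma
\ref{L:rates}, and the third is at most $2p(p-1)m^p$. Hence
\[
A(t,b)\le2p^2f(x).
\]
By Dynkin's formula for the finite chain $N^n$, the process
$e^{-2p^2t}f(X^n_t)$ is a supermartingale, as announced in \eqref{super}. It
starts at $1$ and is bounded on $[0,s]$. Optional stopping gives
$e^{-2p^2s}Ef(X^n_T)\le1$, which is \eqref{stop}.

Now take $T=s\wedge\inf\{t\ge0:|X^n_t-1|>\eps\}$. By right-continuity,
$|X^n_T-1|\ge\eps$ on the event in \eqref{max}, so \eqref{max} follows from
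Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T:as}}

Assume \eqref{grey}, and let $D_s=\sup_{0<t\le s}|N_t/v(t)-1|\in[0,\infty]$. By
\eqref{Nlim} and \eqref{vlim}, $X^n_t\to N_t/v(t)$ in $[0,\infty]$ for every
$t>0$. Thus, if $D_s>\eps$, the event in \eqref{max} occurs for all large $n$.
Fatou's lemma yields
\begin{equation}\label{tail}
P(D_s>\eps)\le\frac{e^{2p^2s}-1}{\eps^p},\qquad p\ge2,\quad s,\eps>0.
\end{equation}
Take $p=2$. Letting $\eps\to\infty$ shows that $N_s<\infty$ almost surely for
each $s>0$; as $N$ is nonincreasing, the coalescent comes down from infinity.
Moreover $\limsup_{t\to0}|N_t/v(t)-1|\le D_s$ for every $s$. Letting $s\to0$ in
\eqref{tail} shows that this upper limit is almost surely at most $\eps$, for
each $\eps>0$. So it is almost surely $0$.

If \eqref{grey} fails, then $v_n(s)\to\infty$. For any $K$ and all large $n$,
\[
P(N_s\le K)\le P(X^n_s<1/2)\le4(e^{8s}-1)
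\]
by \eqref{max}. Hence $P(N_s<\infty)\le4(e^{8s}-1)$, which tends to $0$ with
$s$. Since $N$ is nonincreasing, almost surely $N_t=\infty$ for all small $t$.
\qed

\subsection{Proof of Theorem \ref{T:mom}}\label{S:mom}

Let $a=e^{8d^2s}-1$. With $p=2d$ and $\eps=y^{1/d}$, inequality \eqref{tail}
reads $P(D_s^d>y)\le a/y^2$. Therefore
\[
E(D_s^d)\le\int_0^\infty\min(1,a/y^2)\,dy=2\sqrt a.
\]
This is the stated bound. \qed

\subsection{Proof of Theorem \ref{T:length}}\label{S:length}

Fix $s>0$. For $y>0$ let $\ell(y)=\int_y^{y+s}v(t)\,dt$, a decreasing function
of $y$, and put
\[
L_n=\int_0^sN^n_t\,dt,\qquad
\ell_n=\ell(u(n))=\int_0^sv_n(t)\,dt=\int_{v_n(s)}^n\frac{q\,dq}{\psi(q)}.
\]
Both $L_n$ and $\ell_n$ are nondecreasing in $n$. By \eqref{mono} and
\eqref{vlim},
\begin{equation}\label{ell}
\ell_n\ge2\log\frac n{v(s)}\to\infty,\qquad
\ell_{n+1}-\ell_n\le\frac1{\psi(1)}.
\end{equation}
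For $t\le s$, \eqref{stop} gives $E(X^n_t-1)^2\le e^{8t}-1\le Ct$, with
$C=8e^{8s}$. Since $L_n-\ell_n=\int_0^sv_n(t)(X^n_t-1)\,dt$, the
Cauchy--Schwarz inequality and Fubini's theorem give
\[
E(L_n-\ell_n)^2\le C\ell_n\int_0^st\,v_n(t)\,dt
=C\ell_n\int_0^s\!\int_r^sv_n(t)\,dt\,dr
\le C\ell_n\int_{u(n)}^{u(n)+s}\ell(y)\,dy.
\]
In the last integral $\ell(y)\le\ell_n$. Writing
$h(z)=z\mathbf 1_{\{z\le1\}}$, we deduce that
\begin{equation}\label{var}
E\Bigl(\frac{L_n}{\ell_n}-1\Bigr)^2
\le C\int_0^{u(1)+s}h\Bigl(\frac{\ell(y)}{\ell_n}\Bigr)\,dy.
\end{equation}
By dominated convergence, $L_n/\ell_n\to1$ in $L^2$. In particular
$E(L_n)/\ell_n\to1$, so it only remains to show that $L_n/\ell_n\to1$ almost
surely.

As proposed in \cite[Section 4.4.1]{bbl}, we interpolate along a subsequence.
Fix $\rho>1$, and for $j\ge1$ let $n_j$ be the least $n$ with
$\ell_n\ge\rho^j$. By \eqref{ell}, $\ell_{n_j}/\rho^j\to1$, so
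$\rho^j\le\ell_{n_j}\le B\rho^j$ for all $j$ and some constant $B$. For every
$z>0$,
\[
\sum_jh(z/\ell_{n_j})\le\sum_{j:\,B\rho^j\ge z}z\rho^{-j}
\le\frac{B\rho}{\rho-1}.
\]
The right-hand side of \eqref{var} is thus summable along $(n_j)$, and
$L_{n_j}/\ell_{n_j}\to1$ almost surely. For $n_j\le n\le n_{j+1}$ we have
$L_{n_j}/\ell_{n_{j+1}}\le L_n/\ell_n\le L_{n_{j+1}}/\ell_{n_j}$. Hence, almost
surely, all limit points of $L_n/\ell_n$ lie in $[1/\rho,\rho]$. Let $\rho$
decrease to $1$ along a sequence to conclude. \qed

\end{document}
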